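\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\em #1. }}{\hfill $\square$\par\medskip}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\G{\Gamma}
\def\FP{{\rm{FP}}}
\def\ssm{\smallsetminus}

\title{A short proof of the splitting theorem for subgroups of direct
products of limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bridson and Howie proved that a subgroup of type $\FP_n(\Q)$ in a direct
product of $n$ elementarily free groups is virtually a direct product.
With Miller and Short they extended this to limit groups. We give a short
proof that works for all limit groups and over every field. A single
$n$-cocycle, with values in a division ring of formal series, is evaluated
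on an explicit family of $n$-cycles; distinct cosets of the subgroup give
linearly independent values.
\end{abstract}

It has been known since the work of Stallings \cite{stall} and Bieri
\cite{bieri} that a finitely presented subgroup of a direct product of free
groups need not resemble a direct product. Baumslag and Roseblade \cite{BR}
showed that such examples require at least three factors. Bridson, Howie,
Miller and Short \cite{BHMS1} then found the general rule: in a product of
$n$ free or surface groups, every subgroup of type $\FP_n$ is virtually a
direct product.

Sela asked whether this rule holds for {\em limit groups}, and in particular
for {\em elementarily free groups}, the finitely generated groups with the
same first order theory as a free group. Bridson and Howie \cite{BH} settled
the elementarily free case, and the general case followed in \cite{BHMS2}.
Our purpose is to give a simpler proof. The main theorem of \cite{BH} is the
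case of the following statement in which $k=\Q$ and the $G_i$ are subgroups
of elementarily free groups.

\begin{theorem}\label{t:main}
Let $k$ be a field, let $G_1,\dots,G_n$ be subgroups of limit groups, and
let $\G$ be a subgroup of $G_1\times\dots\times G_n$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $\G$ is of type $\FP_n(k)$.
\item[(ii)] $\G$ embeds with finite index in $H_1\times\dots\times H_n$ for
some finitely generated subgroups $H_i\subset G_i$.
\end{enumerate}
\end{theorem}

The proof in \cite{BH} uses acylindrical actions on trees, subgroup
separability, a generalization of Marshall Hall's theorem, a curve-lifting
lemma, a count of double cosets, and the surface pieces in Sela's
description of elementarily free groups. The proof in \cite{BHMS2} does
without surface pieces, but adds a reduction to nilpotent quotients and
spectral sequence arguments. Our proof of Theorem \ref{t:main} uses none of
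these. Apart from elementary algebra it has two inputs: limit groups are
built from abelian groups by splittings over cyclic subgroups, and formal
series over an ordered group form a division ring.

The heart of the matter is a bound on the index, proved in Section
\ref{s:coset}.

\begin{theorem}\label{t:index}
Let $G$ be a direct product of $n$ non-abelian limit groups, and let
$\G\subset G$ be a subgroup that contains a non-trivial normal subgroup of
each factor. Then $|G:\G|$ is at most the rank of the $n$-th term in any
free $k\G$-resolution of $k$.
\end{theorem}

Here is the idea. Each factor acts by affine maps on a division ring,
without a global fixed point, and each non-trivial element fixes exactly one
point. Choose two elements of $\G$ with different fixed points in each
factor. These $n$ pairs of points span a box of non-zero ``volume'' $v$, and
the box defines an $n$-cycle of $\G$. Conjugating by $g\in G$ gives another
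cycle, of volume $gv$. As $g$ runs over coset representatives for $\G$,
these volumes are linearly independent.

The closest antecedents of this argument lie in $L^2$-homology. Extending
theorems of Gaboriau \cite{Gab} and of Peterson and Thom \cite{PT},
S\'anchez-Peralta \cite[Theorem 1.2]{SP} proved that $b_n^{(2)}(G)=0$ if $G$
has a subgroup of infinite index with finite $b_n^{(2)}$ that contains a
normal subgroup of $G$ whose $L^2$-Betti numbers vanish below degree $n$.
Non-abelian limit groups have $b_1^{(2)}>0$ (see \cite{Koch,BK}), so for
$k=\Q$ the finiteness of the index can also be deduced from his theorem and
the K\"unneth formula. That theorem is proved with von Neumann algebras of
measured groupoids; he also gives an algebraic dimension argument for the
case of a normal subgroup. Theorem \ref{t:index} is an elementary
counterpart, which uses none of these results. The independence of cosets
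over a division ring of series is a standard device; see for example
\cite[Lemma 3.3]{AOS}, where it is applied to subgroups of finite index.

Both \cite{BH} and \cite{BHMS2} go on to detect the failure of $\FP_n(\Q)$
in the homology of subgroups of finite index. We recover this refinement
too.

\begin{theorem}\label{t:hom}
For $k=\Q$, the conditions of Theorem \ref{t:main} are also equivalent to:
\begin{enumerate}
\item[(iii)] $H_j(\G_0,\Q)$ has finite dimension for all $j\le n$ and all
subgroups $\G_0\subset\G$ of finite index.
\end{enumerate}
\end{theorem}

Section \ref{s:lg} collects the background. The affine actions are
constructed in Section \ref{s:der} and the cycles in Section \ref{s:coset},
and Theorem \ref{t:main} is deduced in Section \ref{s:main}. Section
\ref{s:hom}, which plays no part in that proof, treats Theorem \ref{t:hom};
there we do use some of the older tools.

\section{Limit Groups}\label{s:lg}

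A {\em limit group} is a finitely generated group in which every finite
subset is mapped injectively by some homomorphism to a free group. It is
immediate that limit groups are torsion-free, that their finitely generated
subgroups are limit groups, and that each non-trivial limit group maps onto
$\Z$. Elementarily free groups are limit groups; indeed, so is every
finitely generated subgroup of a group with the same universal theory as a
free group \cite{rem}.

\subsection{Splittings}

The structure theory of Sela \cite{Sela} and of Kharlampovich and Myasnikov
\cite{KM} is needed only in the following weak form. See also \cite{Gui} and
\cite[Corollary 2.2]{BK}.

\begin{theorem}\label{t:level}
Limit groups can be assigned {\em levels} in $\N$ in such a way that those
of level $0$ are free abelian, and each one of positive level is either an
amalgam $A\ast_CB$ with $A\ne C\ne B$ or an HNN extension $A\ast_C$, where
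$C$ is cyclic (possibly trivial) and $A,B$ are limit groups of smaller
level.
\end{theorem}

By induction on the level, limit groups have finite classifying spaces. We
shall also need a well-known consequence of the definition.

\begin{lemma}\label{l:csa}
Let $A$ be an abelian subgroup of a limit group $G$ and let $g\in G$. If
$A\cap gAg^{-1}\ne1$, then $g$ centralizes $A$.
\end{lemma}

\begin{proof}
Suppose that $1\ne c\in A\cap gAg^{-1}$ and that $[g,a]\ne1$ for some
$a\in A$. Map $G$ to a free group so that $c$ and $[g,a]$ survive. The image
of $A$ lies in a maximal cyclic subgroup. This subgroup is malnormal, so it
contains the image of $g$ as well. But then $[g,a]$ dies.
\end{proof}

\subsection{Formal series}\label{ss:series}

Free groups admit total orders that are invariant under left and right
multiplication. Hence so does any countable residually free group: embed it
in a Cartesian product of countably many free groups and use the
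lexicographic order. In particular, this applies to a direct product $G$ of
finitely many limit groups.

Fix such an order on $G$, and let $k((G))$ be the set of formal sums
$\sum_{g\in G}\lambda_gg$, with $\lambda_g\in k$, whose support is
well-ordered. The Malcev--Neumann theorem \cite[\S14]{Lam} states that
$k((G))$, with the obvious operations, is a division ring. For each subgroup
$H$, the series supported on $H$ form the division subring $k((H))$. If two
subgroups commute elementwise, then so do the corresponding subrings.

\section{Derivations and fixed points}\label{s:der}

A {\em derivation} from a group $G$ to a left $G$-module $V$ is a map
$\delta$ satisfying $\delta(gh)=\delta(g)+g\delta(h)$. Equivalently, the
affine maps $x\mapsto gx+\delta(g)$ define an action of $G$ on $V$. This
action has a global fixed point $x$ exactly when $\delta$ is the {\em inner}
derivation $g\mapsto(1-g)x$.

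The next lemma is a version of the fact that non-abelian limit groups have
negative Euler characteristic \cite{Koch}.

\begin{lemma}\label{l:der}
Let $G$ be a non-abelian limit group and let $D$ be a division ring, on
which $G$ acts by left multiplication through a homomorphism
$\rho:G\to D^\times$. Then there is a derivation $G\to D$ that is not inner.
\end{lemma}

\begin{proof}
For any group $H$ acting in this way, the derivations $H\to D$ form a right
$D$-vector space. Let $d(H)$ be its dimension. The inner derivations form a
subspace of dimension at most $1$, so it suffices to prove that $d(G)\ge2$.
Note that $d(H)\ge1$ for every non-trivial subgroup $H\subset G$ that is
finitely generated: take $h\mapsto1-\rho(h)$ if $\rho(H)\neq1$, and a
non-zero homomorphism $H\to\Z\to D$ otherwise.

We argue by induction on the level of $G$. Split $G$ as in Theorem
\ref{t:level}, and in the HNN case let $B\cong\Z$ be generated by the stable
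letter. In both cases $A$ and $B$ are non-trivial, and $G$ is obtained from
$A\ast B$ by imposing one relation $r=1$, or none if $C=1$. An affine action
of $A\ast B$ is just a pair of affine actions of $A$ and $B$, so
$d(A\ast B)=d(A)+d(B)$. The action descends to $G$ if and only if
$\delta(r)=0$, which is one linear condition.

If $C=1$, then $d(G)=d(A)+d(B)\ge2$. If $C\ne1$, then $A$ and $B$ are not
both abelian, for otherwise $B$ would centralize $A$ by Lemma \ref{l:csa}
and $G$ would be abelian. By induction $d(A)+d(B)\ge3$, and again
$d(G)\ge2$.
\end{proof}

Now suppose that $G$ is a subgroup of $D^\times$, and fix a derivation
$\delta:G\to D$. In the affine action, each $a\ne1$ has exactly one fixed
point,
$$x(a)=(1-a)^{-1}\delta(a).$$
The fixed point of $gag^{-1}$ is therefore $gx(a)+\delta(g)$, and so
\begin{equation}\label{e:conj}
x(gag^{-1})-x(gbg^{-1})=g\,\bigl(x(a)-x(b)\bigr)
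\end{equation}
for all $g\in G$ and $a,b\in G\ssm\{1\}$. The following observation is
standard; compare \cite[Theorem 5.6]{PT}.

\begin{lemma}\label{l:fix}
If $\delta$ is not inner, then every non-trivial normal subgroup
$L\subset G$ contains non-trivial elements $a,b$ with $x(a)\ne x(b)$.
\end{lemma}

\begin{proof}
If not, $L$ has a unique fixed point. Since $L$ is normal, this point is
fixed by $G$.
\end{proof}

\section{The coset lemma}\label{s:coset}

Write $B(H)$ for the bar resolution of $k$ over $kH$. Thus $B_0(H)$ is free
on a symbol $[\,]$, and $B_1(H)$ is free on symbols $[h]$, $h\in H$, with
$\partial[h]=(h-1)[\,]$. A derivation $\delta:H\to V$ determines a
$kH$-linear map $c:B(H)\to V$, zero outside degree $1$, with
$c[h]=\delta(h)$. The derivation identity says that $c\partial=0$.

\begin{theorem}[Coset Lemma]\label{t:coset}
For $i=1,\dots,n$, let $L_i$ be a non-trivial normal subgroup of a
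non-abelian limit group $G_i$. Let $\G$ be a subgroup of
$G=G_1\times\dots\times G_n$ that contains each $L_i$. Order $G$ as in
\ref{ss:series} and put $E=k((\G))$. Then
$$|G:\G|\le\dim_EH_n(\G,E).$$
\end{theorem}

Here $E$ is a right $k\G$-module, and the homology is a left $E$-vector
space. If the $n$-th term of a free $k\G$-resolution of $k$ has rank $r$,
then $H_n(\G,E)$ is a subquotient of $E^r$. So Theorem \ref{t:index}
follows.

\begin{proof}
Let $D=k((G))$ and $D_i=k((G_i))$. The subrings $D_i$ commute with one
another. The complex
$$P=B(G_1)\otimes_k\dots\otimes_kB(G_n)$$
is a free resolution of $k$ over $kG$, and hence over $k\G$.

\medskip\noindent{\em The cocycle.}
By Lemma \ref{l:der} there are non-inner derivations $\delta_i:G_i\to D_i$.
Let $c_i:B(G_i)\to D_i$ be the corresponding maps, write $x_i(a)$ for the
fixed points, and define $c:P\to D$ by
$$c(u_1\otimes\dots\otimes u_n)=c_1(u_1)\cdots c_n(u_n).$$
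Then $c\partial=0$, and $c$ is $kG$-linear because the $D_i$ commute. Hence
$e\otimes u\mapsto e\,c(u)$ induces a left $E$-linear map
$$H_n(\G,E)=H_n(E\otimes_{k\G}P)\longrightarrow D.$$
Let $W$ be its image.

\medskip\noindent{\em The cycles.}
Given $a_i,b_i\in L_i\ssm\{1\}$, consider the $1$-chain
$$z_i=(1-a_i)^{-1}\otimes[a_i]-(1-b_i)^{-1}\otimes[b_i]
\ \in\ k((L_i))\otimes_{kL_i}B(G_i).$$
It is a cycle, since each of the two terms has boundary $-1\otimes[\,]$. The
rings $k((L_i))$ lie in $E$ and commute with one another, so the formula
$$(e_1\otimes u_1)\otimes\dots\otimes(e_n\otimes u_n)\longmapsto
e_1\cdots e_n\otimes(u_1\otimes\dots\otimes u_n)$$
defines a chain map from the tensor product of these $n$ complexes to
$E\otimes_{k\G}P$. It takes $z_1\otimes\dots\otimes z_n$ to an $n$-cycle,
and evaluating $c$ on this cycle shows that
\begin{equation}\label{e:vol}
\prod_{i=1}^n\bigl(x_i(a_i)-x_i(b_i)\bigr)\in W.
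\end{equation}

\medskip\noindent{\em The count.}
By Lemma \ref{l:fix} we can choose the $a_i$ and $b_i$ so that the product
in (\ref{e:vol}) is a non-zero element $v$. Let $g=(g_1,\dots,g_n)\in G$.
The conjugates $g_ia_ig_i^{-1}$ and $g_ib_ig_i^{-1}$ lie in $L_i$, so
(\ref{e:vol}) applies to them too. By (\ref{e:conj}), it gives $gv\in W$.

Finally, let $t_1,\dots,t_m\in G$ lie in distinct cosets $\G t_j$, and
suppose that $\sum e_jt_jv=0$ with $e_j\in E$. Since $v$ is invertible,
$\sum e_jt_j=0$. The summands are supported on the disjoint sets $\G t_j$,
so every $e_j$ is zero. Thus $\dim_EW\ge|G:\G|$.
\end{proof}

\section{The Main Theorem}\label{s:main}

We can now prove Theorem \ref{t:main}. Recall that a group of type
$\FP_n(k)$, $n\ge1$, is finitely generated, and that the property passes to
subgroups of finite index. Since limit groups have finite classifying
spaces, (ii) implies (i).

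Suppose that (i) holds. The projection $H_i$ of $\G$ to $G_i$ is finitely
generated, so it is a limit group. (This is the only use of the hypothesis
on $G_i$.) The subgroup $L_i=\G\cap H_i$ is normal in $H_i$.

We first dispose of degenerate factors in the usual way; compare
\cite[Section 3]{BHMS2}. Suppose that $H_i$ retracts onto a subgroup $H_i'$
containing $L_i$. Applying the retraction in the $i$-th coordinate is
injective on $\G$, since any element of the kernel would lie in $L_i$. So we
may replace $H_i$ by $H_i'$ and $\G$ by its image. The projections remain
surjective and no $L_j$ gets smaller. Do this for $i=1,\dots,n$ in turn: if
$L_i=1$ take $H_i'=1$, and if $H_i$ is abelian take the direct summand that
contains $L_i$ with finite index. After renumbering, we have for some
$m\le n$:
\begin{itemize}
\item for $i\le m$, the group $H_i$ is non-abelian and $L_i\ne1$;
\item for $i>m$, the subgroup $L_i$ has finite index in $H_i$.
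\end{itemize}
Put $H=H_1\times\dots\times H_m$, $\G'=\G\cap H$ and
$Z=L_{m+1}\times\dots\times L_n$. Then $\G'\times Z=\G\cap(H\times Z)$ has
finite index in $\G$. To obtain (ii), it is enough to show that $\G'$ has
finite index in $H$. We may assume that $m\ge1$.

Let $E=k((\G'))$, with $Z$ acting trivially. Since $\G'\times Z$ is of type
$\FP_n(k)$, the $E$-vector space $H_m(\G'\times Z,E)$ has finite dimension.
Hence so does its retract $H_m(\G',E)$, and the Coset Lemma gives
$|H:\G'|<\infty$. This proves Theorem \ref{t:main}. \hfill$\square$

\section{Homology of subgroups of finite index}\label{s:hom}

It remains to prove Theorem \ref{t:hom}. From now on $k=\Q$. We quote three
further results.
\begin{enumerate}
\item[(a)] A subgroup $H$ of a limit group is finitely generated if
$H_1(H,\Q)$ has finite dimension \cite[Theorem 2]{BHn}.
\item[(b)] Cyclic subgroups of limit groups are closed in the profinite
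topology \cite{Wil}.
\item[(c)] An immersion $X\to Y$ of finite connected graphs lifts to an
embedding of $X$ in a finite cover of $Y$. This is Marshall Hall's theorem
in the form given by Stallings \cite{stall2}.
\end{enumerate}

Note that in a non-abelian limit group every non-trivial normal subgroup
$L$, and hence every subgroup of finite index, is non-abelian. Indeed, if
$L$ were abelian it would be central by Lemma \ref{l:csa}, and the same
lemma applied to $\langle a,L\rangle$ would make every element $a$ central.

The first lemma is essentially due to Bridson and Howie
\cite[Section 3]{BH}. We include a proof.

\begin{lemma}\label{l:hall}
Let $L$ be a non-trivial normal subgroup of a non-abelian limit group $G$.
There exist a subgroup $G_0\subset G$ of finite index, a cyclic subgroup
$C\subset G_0$, an element $w\in L\cap G_0$ and a derivation
$\delta:G_0\to\Q[G_0/C]$ such that $\delta(w)$ is the coset $C$.
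\end{lemma}

\begin{proof}
Let $T$ be the Bass-Serre tree of the splitting in Theorem \ref{t:level}.
Suppose that every element of $L$ fixes a vertex. Then so does every
finitely generated subgroup of $L$ \cite[I.6.5]{Serre}. As edge stabilizers
are cyclic, two non-commuting elements of $L$ have only one common fixed
vertex. This is then the unique vertex fixed by $L$, so it is fixed by $G$,
which is impossible. Hence $L$ contains a hyperbolic element $u$.

By (b), any two distinct edges of $T$ lie in different orbits of some normal
subgroup of finite index in $G$. The axis of $u$ has finitely many
$\langle u\rangle$-orbits of pairs of adjacent edges, so there is such a
subgroup $N$ for which the axis immerses in the finite graph
$Y=N\backslash T$. Let $w$ be a positive power of $u$ that lies in $N$, and
let $v$ be a vertex on the axis. The segment $[v,wv]$ projects to an
immersed circle in $Y$, which by (c) lifts to an embedded circle in a finite
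cover $Y_0$. Let $f:T\to Y_0$ be the lift of $T\to Y$ that sends $[v,wv]$
around this circle.

The group $N$ permutes the finitely many lifts of $T\to Y$ to $Y_0$. Let
$G_0$ be the stabilizer of $f$. It contains $w$ because $f(wv)=f(v)$. The
edges of $[v,wv]$ have distinct images under $f$, so they lie in distinct
$G_0$-orbits. Let $e$ be the first of them, oriented away from $v$, and let
$C$ be its stabilizer in $G_0$. Define $\delta(g)$ to be the signed sum of
the edges of $G_0e\cong G_0/C$ crossed by $[v,gv]$.
\end{proof}

The first step of the next proof adapts ideas from the Double Coset Lemma of
\cite{BH} and from \cite[Section 6]{BHMS2}. It produces abelian quotients
directly, so nilpotent groups do not appear.

\begin{prop}\label{p:hom}
Let $G$, $L_i$ and $\G$ be as in the Coset Lemma. If $H_n(\G_0,\Q)$ has
finite dimension for every subgroup $\G_0\subset\G$ of finite index, then
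$|G:\G|<\infty$.
\end{prop}

\begin{proof}
We are free to pass to subgroups of finite index in the $G_i$, intersecting
$\G$ and the $L_i$ with their product. So by Lemma \ref{l:hall} we may
assume that there are cyclic subgroups $C_i$, elements $w_i\in L_i$ and
derivations $\delta_i:G_i\to\Q[G_i/C_i]$ with $\delta_i(w_i)=C_i$. Let $c_i$
be the corresponding maps on $B(G_i)$, and let $P$ be as in Section
\ref{s:coset}.

\medskip\noindent{\bf Step 1.} {\em Each $G_i$ has a subgroup of finite
index whose commutator subgroup lies in $\G$.}

By symmetry we may take $i=1$. Let
$S=\G\cap(G_1\times C_2\times\dots\times C_n)$, let $H$ be its projection to
$G_1$, and let $M=\G\cap G_1$. Then $H/M$ is finitely generated and abelian,
being a quotient of $S/M\subset C_2\times\dots\times C_n$. Consider the
$G$-equivariant chain map
$${\rm id}\otimes c_2\otimes\dots\otimes c_n:\ P\longrightarrow
B(G_1)\otimes\Q[G_2/C_2\times\dots\times G_n/C_n],$$
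which lowers degree by $n-1$. Project onto the summand given by the
$\G$-orbit of $(C_2,\dots,C_n)$, which is $\G/S$, and take
$\G$-coinvariants. Since
$$\bigl(B(G_1)\otimes\Q[\G/S]\bigr)_\G=B(G_1)_S=B(G_1)_H,$$
we obtain a map $H_n(\G,\Q)\to H_1(H,\Q)$. For $a\in M$, the chain
$[a]\otimes[w_2]\otimes\dots\otimes[w_n]$ is a cycle in $P_\G$, and it maps
to the class of $a$. Thus $M$ spans a finite-dimensional subspace of
$H_1(H,\Q)$. The quotient by this subspace is $H_1(H/M,\Q)$, so $H_1(H,\Q)$
has finite dimension, and $H$ is finitely generated by (a). As $H$ contains
$L_1$, Theorem \ref{t:index} with $n=1$ shows that $|G_1:H|<\infty$.
Moreover $[H,H]\subset M\subset\G$.

\medskip\noindent{\bf Step 2.}
By Step 1 we may assume that $[G,G]\subset\G$. Suppose that the finitely
generated abelian group $Q=G/\G$ is infinite. Put $R=\Q[Q]$, and let $K$ be
the field of fractions of $\Q[Q/{\rm torsion}]$. This is a localization of
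$R$, so it is flat over $R$. The $R$-module $H_n(G,R)=H_n(\G,\Q)$ has finite
dimension over $\Q$, so it is annihilated by a non-zero polynomial in an
element of infinite order in $Q$. Such a polynomial is invertible in $K$.
Hence
$$H_n(G,K)=K\otimes_RH_n(G,R)=0.$$
On the other hand $H^1(G_i,K)\ne0$ for each $i$ by Lemma \ref{l:der}. By
duality $H_1(G_i,K)\ne0$, and the K\"unneth formula over $K$ gives
$H_n(G,K)\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hom}]
Clearly (i) implies (iii). If (iii) holds, then the projection of $\G$ to
each $G_i$ is finitely generated by (a), so we can define $m$, $H$, $\G'$
and $Z$ as in Section \ref{s:main}. Every subgroup $\G_0'$ of finite index
in $\G'$ is a retract of $\G_0'\times Z$, which has finite index in $\G$.
Hence $H_m(\G_0',\Q)$ has finite dimension. Proposition \ref{p:hom} gives
$|H:\G'|<\infty$, and (ii) follows.
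\end{proof}

\end{document}
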